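\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\bbS}{\mathbb S}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\std}{\mathrm{std}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\CC}{CC}
\DeclareMathOperator{\tb}{tb}

\title{Contact homology of contact $(+1)$-surgeries via parallel copies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the contact homology algebra of the contact $(+1)$-surgery along an arbitrary Legendrian sphere $\Lambda\subset(\bbS^{2n+1},\xi_{\std})$, $n\ge1$. It is a product of $d(\Lambda)$ copies of the contact homology of the standard $\bbS^n\times\bbS^{n+1}$. Here $d(\Lambda)$ counts the components of the variety of graded augmentations of $\Lambda$ with one-dimensional linearized homology. The case $d(\Lambda)=0$ contains the vanishing theorem of Avdek, Li and Zhou. The proof rests on a surgery formula in terms of parallel copies of $\Lambda$.
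\end{abstract}

\maketitle

\section{Introduction}

Contact homology was proposed by Eliashberg--Givental--Hofer \cite{EGH} and constructed by Pardon \cite{Pa} and Bao--Honda \cite{BH}. It assigns a graded-commutative algebra $\CH(Y)$ to a closed contact manifold $Y$. We use complex coefficients throughout. Following \cite{BN}, one calls $Y$ \emph{algebraically overtwisted} if $\CH(Y)=0$.

This paper concerns the manifold $Y=\bbS^{2n+1}_{+1}(\Lambda)$ obtained by contact $(+1)$-surgery along a Legendrian sphere $\Lambda$ in the standard sphere. Avdek \cite{Av1} proved that $\CH(Y)=0$ for the right-handed trefoil, and Li--Zhou \cite{LZ} did so for positive torus knots. Zhou \cite{Zh} treated homologically essential spheres in certain other ambient manifolds. The closest earlier result is that of Avdek--Li--Zhou \cite[Theorem 1.1]{ALZ}:
\begin{equation}\label{eq:ALZ}
\tb(\Lambda)\ne(-1)^{\frac{n(n-1)}2+1}\quad\Longrightarrow\quad \CH(Y)=0 .
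\end{equation}
This leaves open every sphere with the Thurston--Bennequin invariant of the unknot. When $n$ is even, all spheres are of this kind.

We determine the whole algebra $\CH(Y)$, with no hypothesis on $\Lambda$. Regard $\Lambda$ as lying in $\R^{2n+1}$. Let $E$ be its graded-commutative Chekanov--Eliashberg algebra over $\C$, for the spin structure that extends over a disk. Call an augmentation of $E$ \emph{disk-like} if its linearized homology is one-dimensional, and set
\[
d(\Lambda)=\#\,\pi_0\{\Z\text{-graded disk-like augmentations }E\to\C\}.
\]
This is the number of connected components of an algebraic variety, so it is finite. If $n=1$ and the rotation number is non-zero, we put $d(\Lambda)=0$. We write $\C[\,\cdots]$ for a free graded-commutative algebra.

\begin{theorem}\label{thm:main}
For every $n\ge1$ and every Legendrian sphere $\Lambda\subset(\bbS^{2n+1},\xi_{\std})$, there is an isomorphism of graded algebras
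\[
\CH\bigl(\bbS^{2n+1}_{+1}(\Lambda)\bigr)\;\cong\;\prod_{i=1}^{d(\Lambda)}\C[x_1,x_2,\dots,y_1,y_2,\dots],
\qquad |x_k|=n+2k-2,\quad |y_k|=2n+2k-2 .
\]
\end{theorem}

The empty product is the zero algebra. The grading is the one that extends over the surgery cobordism. The unknot has $d=1$, so each factor is the contact homology of the standard $\bbS^n\times\bbS^{n+1}$; compare \cite{Ya}. The answer does not depend on the parametrization of $\Lambda$ used for the surgery. Moreover $d(\Lambda)=\dim\CH_0(Y)$ is an invariant of the surgered manifold.

\subsection{Corollaries of Theorem \ref{thm:main}}

\begin{corollary}\label{cor:iff}
The manifold $\bbS^{2n+1}_{+1}(\Lambda)$ is algebraically overtwisted if and only if $d(\Lambda)=0$. More generally, place $\Lambda$ in a Darboux ball of a closed connected contact manifold $M$. Then $\CH(M_{+1}(\Lambda))=0$ if and only if $\CH(M)=0$ or $d(\Lambda)=0$.
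\end{corollary}

The homology of a graded disk-like augmentation lies in degree $n$. So $d(\Lambda)>0$ forces $\sum_c(-1)^{|c|}=(-1)^n$, where the sum is over Reeb chords. By the formula for $\tb$ recalled in \cite[\S2.1]{ALZ}, this recovers \eqref{eq:ALZ}.

\begin{corollary}\label{cor:fill}
Let $n\ge2$, and suppose that $\Lambda$ bounds an exact spin Lagrangian $L$ with vanishing Maslov class in the standard ball.
\begin{enumerate}
\item If $H^*(L;\C)=\C$, then $\CH(Y)\ne0$. For every $n\ge2$ there are such $L$ that are not balls.
\item If $H^*(L;\C)\ne\C$ and $(\bbS^{2n+1},\Lambda)$ is an asymptotically dynamically convex pair, then $\CH(Y)=0$.
\end{enumerate}
\end{corollary}

Part (2) strengthens \cite[Proposition 1.5]{ALZ}, which excludes only $\Z$-graded augmentations. Part (1) shows that rational homology balls must be excluded from \cite[Conjecture 1.6]{ALZ}, which predicts vanishing whenever some filling is not a ball.

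\subsection{Ingredients in the proof}

The cocore of the surgery handle has many disjoint parallel copies. Disks with boundary on them define a map $\Phi$ from Avdek's planar diagram algebra \cite{Av2} of the copies of $\Lambda$ to the contact homology algebra of the surgery. In \S\ref{s4} we use $\Phi$ to prove a surgery formula. In \S\ref{s5} we evaluate the formula. Duality \cite{EESa} confines it to the disk-like augmentations, and over each of their components the words of each length contribute one generator.

The idea that disks with several positive punctures govern $(+1)$-surgery is Avdek's \cite{Av1}. Matching orbits with words by an action-triangular map is the strategy of Bourgeois--Ekholm--Eliashberg \cite{BEE} for $(-1)$-surgery. Systems of parallel copies are used in a similar spirit in \cite{BC,EL}. The use of the Nullstellensatz comes from \cite{ALZ}, where it is credited to Dimitroglou Rizell.

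We work in the analytic framework of \cite[\S4, Remark 4.2]{ALZ}. That is, Pardon's virtual counts are applied also to disks with exact Lagrangian boundary and interior negative punctures. We do not rebuild this machinery. It enters only in the definition of $\Phi$, and \S\ref{ss:Phi} lists the properties we use. No invariance of $\Phi$ is needed.

\section{Topological and dynamical preliminaries}\label{s2}

Write $\R^{2n+1}=\R_z\times\C^n_\zeta$ with $\alpha=dz+\lambda_0$, where $\lambda_0$ is the radial Liouville form. Let $Y^\circ$ be the result of the surgery on $\Lambda\subset\R^{2n+1}$. We assume that the chords of $\Lambda$ come from transverse double points, that their lengths are rationally independent, and that no two of their endpoints are antipodal.

The \emph{level} $\ell$ of a collection of chords is the sum of their lengths. Action thresholds $A$ are always chosen not to be levels.

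\subsection{Contact $(+1)$-surgery}\label{ss:handle}

In this subsection $\Lambda$ may be a link of spheres. We use a flat handle as in \cite{vK}. Give $\R^{n+1}_q\times\R^{n+1}_p$ the Liouville form $-2q\,dp-p\,dq$. The hypersurface $\{|q|=1\}$ is $J^1\bbS^n$, with $z=-2q\cdot p$. We identify a neighborhood of its zero section with a neighborhood of each component of $\Lambda$.

Choose a smooth nondecreasing function $g(r)$ that is negative near $0$ and equals $1$ exactly on $[1,\infty)$. Where $0\le g<1$, we require its first derivative with respect to $\log r$ to be positive and its second to be negative. The handle of size $\tau$ is
\[
H_\tau=\{\,g(|p|/\tau)\le|q|^2\le1,\ |p|\le\tau\,\}.
\]
Replacing its face $\{|q|=1\}$ by its face $\{|q|^2=g(|p|/\tau)\}$ gives a contact form $\alpha_\tau$ on $Y^\circ$. The handle, together with a collar of width at most $\tau$, is the surgery cobordism $W_\tau$. Its cocore is $\{p=0\}$.

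\begin{lemma}\label{lem:orbits}
Fix $A$. For small $\tau$, the orbits of $\alpha_\tau$ of action less than $A$ correspond bijectively to the cyclic words $u$ of composable chords with $\ell(u)<A$. The orbit $\gamma_u$ is nondegenerate and has action $\ell(u)+O(\tau)$. Powers of words correspond to multiple covers.
\end{lemma}

\begin{proof}
First take $\tau=1$. Up to parametrization, the Reeb flow on the new face is the zero-energy motion of a particle with position $p$ and velocity $-q$ in the central potential $-g/2$. Put $R=r\sqrt{g(r)}$ and $\nu(R)=d\log r/d\log R$. A particle with impact parameter $b$ is deflected through the angle
\[
\theta(b)=\pi-2\int_{R\ge b}\frac{b\,dr}{r\sqrt{R^2-b^2}}=\pi-2\int_0^{\pi/2}\nu(b/\sin\phi)\,d\phi .
\]
Since $1/\nu=1+rg'/2g$, the function $\nu$ increases from $0$ to $1$ with positive derivative on $(0,1)$, and then stays equal to $1$. So $\theta:(0,1)\to(0,\pi)$ is a diffeomorphism. Hence two distinct non-antipodal values of $q$ are joined by exactly one passage through the new face, which depends smoothly on them. For general $\tau$, the covectors and the travel time are multiplied by $\tau$.

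A closed orbit alternates between such passages and vertical segments, and the segments tend to chords as $\tau\to0$. So the orbit determines a cyclic word.

Conversely, fix a word. Let $\mathbf q$ list the points of $\bbS^n$ where the passages begin and end, and let $\mathbf p$ list the covectors there. The passages impose $\mathbf p=\tau P(\mathbf q)$ with $P$ smooth. By transversality of the double points, the vertical segments impose $\mathbf q=Q(\mathbf p)$ with $Q$ smooth. For small $\tau$ the map $\mathbf q\mapsto Q(\tau P(\mathbf q))$ is a contraction. It therefore has a unique fixed point, which is nondegenerate.
\end{proof}

To compare contact forms we use a device of Lazarev \cite{La}.

\begin{lemma}\label{lem:shrink}
Let $P_0$ be a Liouville domain with completion $P$, and let $\delta_t$ be the dilation of $\R\times P$ that multiplies the contact form by $t\in(0,1]$. Fix $\rho,h>0$. The restriction of $\delta_t$ to $[-\rho,\rho]\times P_0$ extends to a smooth family of contactomorphisms, supported near $[-\rho-h,\rho+h]\times P_0$, whose conformal factors are at most $e^{2\rho/h}$.
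\end{lemma}

\begin{proof}
With $1-t$ as time, $\delta_t$ is generated by the Hamiltonian $H=-z/t$. On $\delta_t([-\rho,\rho]\times P_0)$ we have $|H|\le\rho$, so $H$ can be cut off with $\partial_zH\le2\rho/h$. The logarithm of the conformal factor is the integral of $\partial_zH$ along a trajectory, over a time less than $1$.
\end{proof}

\subsection{Parallel copies}

Choose $\sigma$ with $\sigma'>0$, equal to $r$ near $0$ and to $\sqrt r$ for $r\ge\frac12$. For $v\in\R^{n+1}$, let $D_v$ be the graph of the differential of $\sigma(|q|)\langle v,q/|q|\rangle$. These Lagrangian disks are cylindrical near their boundaries. They are pairwise disjoint, because $q\mapsto\sigma(|q|)q/|q|$ is a diffeomorphism.

Fix distinct non-zero vectors $v_1,v_2,\dots$ with $\delta=\sum|v_i|$ small. Put $D_i=D_{v_i}$ and $\Lambda_i=\partial D_i$. All the $D_i$ lie in one fixed handle, and for any $\tau$ all but finitely many lie in $W_\tau$.

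Each $\Lambda_i$ is the $1$-jet of a linear function on $\bbS^n$. So the chords from $\Lambda_i$ to $\Lambda_j$ are:
\begin{itemize}
\item a \emph{long} chord $c_{ij}$ of degree $|c|$ for each chord $c$ of $\Lambda$;
\item if $i\ne j$, one \emph{short} chord $m_{ij}$, of degree $n-1$ and length $|v_i-v_j|$.
\end{itemize}
We give $c_{ij}$ the level $\ell(c)$ and $m_{ij}$ the level $0$.

\section{Contact homology, augmentations, and planar diagram algebras}\label{s3}

Augmentations are $\Z/2$-graded unless we call them graded. We use the following standard facts about commutative differential graded algebras (CDGAs) over $\C$; see \cite{Hi}.
\begin{itemize}
\item Tensoring with a semi-free extension preserves quasi-isomorphisms.
\item A semi-free extension that is a quasi-isomorphism has a retraction, and it remains a quasi-isomorphism after any base change.
\item A quasi-isomorphism of semi-free CDGAs has a homotopy inverse and induces isomorphisms on linearized homology.
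\end{itemize}
We also need a variant of \cite[Lemma 3.7]{ALZ}.

\begin{lemma}\label{lem:null}
A countably generated CDGA over $\C$ with no augmentation is acyclic.
\end{lemma}

\begin{proof}
A non-zero commutative $\C$-algebra of countable dimension has a $\C$-point. So the odd elements and their boundaries generate the unit ideal. The Leibniz rule then gives $\partial x=1+z$ with $z$ nilpotent, and $1=\partial\bigl((1+z)^{-1}x\bigr)$.
\end{proof}

\subsection{Contact homology of $Y^\circ$}

Write $\CC$ for the contact homology CDGA. Write $\CH^{<A}$ for the homology of the span of the monomials of total action less than $A$. Pardon's cobordism maps and homotopies do not increase action.

On $\R_s\times\R^{2n+1}$ we use the cylindrical lift of the complex structure of $\C^n$. The functions $\zeta$ and $s-|\zeta|^2/4+iz$ are then holomorphic. A \emph{box} is a Heisenberg translate of the product of an interval and a ball. If all data on $Y^\circ$ are standard outside a box, the maximum principle keeps every curve over that box. Pardon's construction therefore defines $\CH(Y^\circ)$, which is a sutured contact homology as in \cite{CGHH}.

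Let $\cT$ be the quotient of $\R\times\{|\zeta|\le\rho\}$ by $(z,\zeta)\sim(z+T,U\zeta)$, where $U$ is a generic diagonal unitary matrix.

\begin{lemma}\label{lem:confine}
Suppose that a closed manifold with a contact form contains $\cT$. Let $Q\subset\cT$ be a box that misses some page $\{z=z_0\}$. Alter the data by a surgery or a cobordism over $Q$ only. Then a curve whose positive end lies over $Q$ stays over $Q$.
\end{lemma}

\begin{proof}
We use an integrated maximum principle as in \cite{AS}. Suppose that the curve crosses $\partial\cT$. After moving $\rho$ slightly, it does so along loops $\Sigma$, which we orient as the boundary of the inner part.

Orbits in $\cT$ wind non-negatively around $\cT$, and the positive end does not wind at all. So $\int_\Sigma dz\ge0$. Since $\zeta$ is holomorphic, $\int_\Sigma\lambda_0>0$. By Stokes' theorem the outer part has negative $d\alpha$-area, which is impossible.

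Hence the curve stays in $\cT$, and its negative ends have winding number zero. They therefore lie over $Q$. The preimage of a generic page missing $Q$ now consists of closed loops. Along these $s-|\zeta|^2/4$ is strictly monotone, so there are none. The maximum principle finishes the proof.
\end{proof}

\begin{proposition}\label{prop:kunneth}
$\CH(Y)\cong\CH(Y^\circ)\otimes\C[y_1,y_2,\dots]$, where $|y_k|=2n+2k-2$.
\end{proposition}

\begin{proof}
An irrational ellipsoid has CDGA $\C[y_1,y_2,\dots]$ with zero differential. It contains a solid torus $\cT$ around one of its orbits. Perform the surgery in a small box $Q\subset\cT$ centered at a non-periodic point. Let $\beta_t$ be the form on $Y$ obtained by dilating the surgery by $t\in(0,1]$.

By Lemma \ref{lem:confine}, the orbits in $Q$ generate a subalgebra that computes $\CH(Y^\circ)$. Together with the map induced by the surgery cobordism, this gives
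\[
\psi_t:\CC(Y^\circ)\otimes\C[y_1,y_2,\dots]\to\CC(Y,\beta_t).
\]
Fix $A$. For small $t$, every orbit of action less than $A$ either lies in $Q$ or is an orbit of the ellipsoid. Take the collar of the cobordism very thin. A cylinder from an orbit of the ellipsoid to itself then has almost no energy, so it stays near that orbit and is trivial. Thus $\psi_t$ is triangular, and it is an isomorphism below action $A$.

Lemma \ref{lem:shrink} gives maps $\CH^{<A}(\beta_1)\to\CH^{<CA}(\beta_t)$, for both $Y$ and $Y^\circ$, with $C$ independent of $t$ and $A$. They induce isomorphisms on total homology. By functoriality and Lemma \ref{lem:confine}, they intertwine $\psi_1$ and $\psi_t$. Any class in $\CH(Y)$, and any relation in the kernel of $(\psi_1)_*$, occurs below some action $A$ for $\beta_1$. It therefore occurs below $CA$ for every $\beta_t$. Taking $t$ small shows that $(\psi_1)_*$ is bijective.
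\end{proof}

\subsection{The planar diagram algebra}\label{ss:pda}

We recall the cyclic version of Avdek's algebra \cite{Av2}. Call the components of a Legendrian link \emph{labels}. A \emph{word} is a cyclic sequence $w=(a_1\cdots a_m)$ of chords, each ending on the label where the next begins, such that these $m$ labels are distinct. Its degree is
\[
|w|=n-2+\sum_t(|a_t|+2-n).
\]
Let $\cP$ be the free graded-commutative algebra on the words.

Draw $w$ as a disk with $m$ positive punctures. Cut it along disjoint arcs into a central piece and one outer piece for each arc. Assign a chord to each arc, regarded as negative for the central piece and positive for the outer piece. The outer pieces are then words $w_1,\dots,w_r$. The differential $\partial w$ is the sum of the products $w_1\cdots w_r$ over all such diagrams, each weighted by the count of rigid polygons in $\C^n$ that realize the central piece.

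After translating the labels vertically, each of these polygons has a single positive corner \cite{Av2}. So they are regular after a small perturbation of the link \cite{EES1}, and they are coherently oriented \cite{EES2}. They lift to the symplectization, uniquely up to translation \cite{DR,Av2}. To fix signs, we let a word stand for the orientation line of a Cauchy--Riemann operator on its disk. Associativity of linear gluing then gives $\partial^2=0$ over $\C$, by the argument given modulo $2$ in \cite{Av2}.

\subsection{Disk-like augmentations}

If $n=1$, we assume until \S\ref{s5} that $\Lambda$ has rotation number zero. We use three standard properties of the parallel copies. A chord is \emph{pure} if both of its ends lie on one label.

\smallskip
(P1) The pure chords of $\Lambda_i$ generate a copy of $E$. Given augmentations $\epsilon_i$ of these copies, the chords from $\Lambda_i$ to $\Lambda_j$, $i\ne j$, span a complex $C_{ij}$. Its differential counts strips with additional pure negative corners. Strips between long chords correspond to polygons of $\Lambda$ with one marked negative corner. So $V_{ij}=C_{ij}/\C m_{ij}$ is the complex bilinearized by $\epsilon_i$ and $\epsilon_j$ \cite{EESa,BC}. We write $V_{ii}$ for the linearized complex of $\epsilon_i$.

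\smallskip
(P2) The triangles $m_{ij}m_{jl}\to m_{il}$, $m_{ij}c_{jl}\to c_{il}$ and $c_{ij}m_{jl}\to c_{il}$ each have count $\pm1$. Indeed, they have small area, so they lie in a plumbing neighborhood of the projection of $\Lambda$. There they compute the Floer product with the unit of $HF(\bbS^n,\bbS^n)$, which is represented by the short chord.

\smallskip
(P3) Polygons with two positive corners define a chain map $b:C_{ij}\to C_{ji}^\vee$, up to a shift. Its cone is the Floer complex of two displaceable Lagrangians, so $b$ is a quasi-isomorphism \cite{EESa,BC}. If $\epsilon_i=\epsilon_j$, then $b(m_{ij})=0$, so $m_{ij}$ is a boundary in $C_{ij}$. This is the fundamental class theorem \cite[Theorem 5.5]{EESa}. These chain-level statements do not require the augmentations to be $\Z$-graded.

\smallskip
Before applying any augmentation, let $X(c)\in E$ be the coefficient of $m_{12}$ in the differential of $c_{12}$. By (P1) and $\partial^2=0$, this defines a derivation $X$ of $E$ that has degree $-n$ and graded-commutes with $\partial$. It strictly lowers level, because a term $c$ in $X(c)$ is excluded by degree. By (P3), $\epsilon X$ is a non-zero class in linearized cohomology for every augmentation $\epsilon$.

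Let $Z$ be the affine scheme of augmentations of $E$.

\begin{lemma}\label{lem:components}
The disk-like augmentations form $d=d(\Lambda)$ connected components $Z_1,\dots,Z_d$ of $Z$. Each is an affine space and contains a graded augmentation.
\end{lemma}

\begin{proof}
Consider the $\Z/2$-graded CDGA automorphisms of $E$ of the form $c\mapsto c+(\text{terms of lower level})$. They form a unipotent algebraic group, which acts on $Z$ and preserves the disk-like locus. Its Lie algebra contains $[\partial,\eta]$ for every odd derivation $\eta$ that sends generators to constants. It also contains $X$ when $n$ is even.

The Zariski tangent space of $Z$ at $\epsilon$ consists of the even linearized cocycles. If $\epsilon$ is disk-like, it is spanned by coboundaries and, for $n$ even, by $\epsilon X$. So it equals the tangent space of the orbit. Hence the orbit is open and $Z$ is smooth along it. An orbit of a unipotent group in an affine variety is closed and is isomorphic to an affine space. The orbit is therefore a component.

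The grading defines a circle action on $Z$ whose fixed points are the graded augmentations. On a contractible component the fixed set is rationally acyclic, so it is non-empty and connected. Thus there are exactly $d(\Lambda)$ disk-like components.
\end{proof}

Let $Z_0$ be the rest of $Z$. Choose polynomials $f_0,\dots,f_d$ in the even generators such that $\sum f_i=1$ and $f_i|_{Z_j}=\delta_{ij}$. After averaging over the circle, we may assume that they have degree zero.

\begin{proposition}\label{prop:E}
Let $i\ge1$, let $\epsilon\in Z_i$ be graded, and let $|x_1|=n$. Then
\[
\epsilon\circ\exp(x_1X):E[f_i^{-1}]\to\C[x_1]
\]
is a quasi-isomorphism. It is also an isomorphism on linearized homology at $\epsilon$.
\end{proposition}

\begin{proof}
The second claim holds because $\epsilon X$ spans the linearized cohomology.

Write $\partial=\partial_{-1}+\partial_1+\partial_3+\cdots$ according to the change in the number of odd generators. The resulting filtration is finite in each degree. The operator $\partial_{-1}$ is the Koszul differential of the equations of $Z$. Since $Z_i$ is smooth, the first page of the spectral sequence of $E[f_i^{-1}]$ is $\bigwedge\cK$, where $\cK$ is the vector bundle on $Z_i$ of odd linearized cycles.

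The linearized differential induces a map $\pi:\Omega^1_{Z_i}\to\cK$. Its kernel and cokernel are the even and the odd linearized homology. The differential on the first page sends a function $f$ to $\pi(df)$. So $\pi$ extends to a map of differential algebras $\Omega^*_{Z_i}\to\bigwedge\cK$.

Suppose that $n$ is odd. Then $\pi$ is injective and $X$ trivializes its cokernel. Contraction with $X$ gives an exact sequence of complexes
\[
0\to\Omega^*_{Z_i}\to\textstyle\bigwedge\cK\to\Omega^*_{Z_i}\to0 .
\]
As $Z_i$ is an affine space, the second page is spanned by $1$ and by a class on which $X$ takes the value $1$.

Suppose that $n$ is even. Then $\bigwedge\cK=\Omega^*_{Z_i}/(\theta)$ for a unique one-form $\theta$ with $\theta(X)=1$. The ideal $(\theta)$ is preserved by $d$ and by $X$. This gives $\theta\wedge d\theta=0$ and $\iota_Xd\theta=0$, so $d\theta=0$. Write $\theta=dx$ with $x(\epsilon)=0$. The flow of $X$ is algebraic, and it identifies $Z_i$ with $\{x=0\}\times\C$. The first factor is contractible, so the second page is $\C[x]$.

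In both cases our map is an isomorphism on second pages.
\end{proof}

\section{The surgery formula}\label{s4}

\subsection{The map $\Phi$}\label{ss:Phi}

Suppose that the labels of a link bound disjoint Lagrangian disks in $W_\tau$. Let $w$ be a word and $\Gamma$ a multiset of good orbits. Let $\mathcal M_{w,\Gamma}$ be the compactified space of holomorphic disks in $\widehat W_\tau$ with boundary on these Lagrangians, positive boundary punctures $w$, and negative interior punctures $\Gamma$. It has virtual dimension $|w|-|q^\Gamma|$. With the usual multiplicity weights included in the count, put
\[
\Phi(w)=\sum_\Gamma\#\mathcal M_{w,\Gamma}\;q^\Gamma .
\]
We use three properties of virtual counts:
\begin{itemize}
\item they satisfy the relations given by codimension-one boundaries;
\item they vanish on empty spaces;
\item on a compact space of unbroken curves without automorphisms, they equal the ordinary degree of the Fredholm section.
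\end{itemize}

Since the labels of $w$ are distinct, a boundary node would cut off a component with no positive puncture. Exactness forbids this. The remaining codimension-one degenerations are breaking at the negative end and the splitting off of one rigid polygon at the positive end. Hence $\Phi:\cP\to\CC(Y^\circ,\alpha_\tau)$ is a map of CDGAs.

\subsection{The reduced algebra}

Now let $\cP$ be the algebra of the link $\bigcup_i\Lambda_i$. Call a word \emph{short} if all its letters are short. A short word has positive degree and less action than any orbit, so $\Phi$ kills it. Its differential involves only short words, and it has no constant term because $\Phi$ is a chain map. So the short words generate a differential ideal $I$, and we put
\[
\cB=\cP/I .
\]
Let $\cB_k$ be the subalgebra generated by the words with at most $k$ long letters. Let $\cB^{\ge j}$ be generated by the words whose labels are all at least $j$. We embed $E$ in $\cB_1$ by $c\mapsto(c_{11})$.

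Give a word with $k\ge1$ long letters the \emph{weight} $k-1$, and let weights and levels add in products. Suppose that a central piece has $p$ long positive corners and $p'$ short negative corners. Then $p+p'\ge1$, and
\begin{equation}\label{eq:weight}
\text{the total weight of the outer pieces is }k-p-p' .
\end{equation}
So $\partial$ does not increase weight, and each $\cB_k$ is a sub-CDGA.

Put $\varphi=\text{level}+\text{weight}$. If $p\le1$, the level does not increase. If $p\ge2$, it increases by at most $O(p\delta)$, while the weight drops by at least $p/2$. So $\varphi$ defines a filtration.

Consider a term of $\partial$ that preserves $\varphi$. By rational independence, its central piece has a single negative corner. By degree, it then has exactly two positive corners, at least one of them short. So the associated graded differential $d_0$ counts exactly the triangles of (P2).

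For a cyclic word $u=c_1\cdots c_k$ of chords of $\Lambda$, let $K_u$ be the $d_0$-complex spanned by the words together with a matching of their long letters with $c_1,\dots,c_k$. The span of the words over $u$ is the space of coinvariants of $K_u$ under the cyclic symmetries of $u$.

\begin{lemma}\label{lem:K}
The homology of $K_u$ is one-dimensional, and it is generated by any word without short letters. Consequently, $E\to\cB_1$ and $\cB^{\ge j}\to\cB$ are quasi-isomorphisms on every sublevel of $\varphi$.
\end{lemma}

\begin{proof}
A generator is a $k$-tuple of non-empty sequences of labels, with no label repeated. The $t$-th sequence lists the labels between $c_t$ and $c_{t+1}$. The differential deletes one label in all possible ways, with coefficients $\pm1$.

These tuples index the cells of a regular CW complex whose cells are products of simplices. This complex is contractible. Indeed, given a finite subcomplex, we can place $k$ unused labels at the heads of the $k$ sequences, and this cones it off.

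The coefficients in degree one define a rank-one local system on the $1$-skeleton. It extends over the $2$-cells because $d_0^2=0$, so it is trivial. In higher degrees, $d_0$ of a cell is a non-zero cycle on its boundary sphere. Rescaling the cells inductively therefore turns $d_0$ into the cellular differential.

The last claim follows by passing to associated graded algebras.
\end{proof}

\subsection{Curves of small energy}

A \emph{necklace} of length $k$ is a neighborhood of $k$ Legendrian spheres together with $k$ nondegenerate chords joining them cyclically. It is modelled on the contactization of a cyclic plumbing. We require the two chord endpoints on each sphere to be distinct and non-antipodal.

Attach small handles to a necklace, and choose in each handle a disk close to the cocore. The chords form a word $w$, and Lemma \ref{lem:orbits} gives one orbit that runs once around. Let $\kappa$ be the count of disks in the necklace with positive punctures $w$ and one negative puncture at this orbit. We set $\kappa=0$ if the virtual dimension is not zero.

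\begin{lemma}\label{lem:local}
Fix $A$. Let $\tau$ be small, and let the Lagrangian disks be close enough to the cocores.
\begin{enumerate}
\item Let $w$ lie over $u$, and let $\ell(u')=\ell(u)<A$. Then $\mathcal M_{w,\{\gamma_{u'}\}}$ is empty unless $u'=u$. If $u'=u$, all its buildings lift to the necklace obtained by unrolling $u$.
\item Up to sign, $\kappa$ depends only on $k$ and on the parity of $|w|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider a sequence of such buildings with $\tau\to0$ and with the disks tending to the cocores. Their energies tend to zero. By Stokes' theorem, away from the handles their areas are uniformly bounded on slabs $s_0\le s\le s_0+1$.

After any translations in $s$, a subsequence therefore converges, over the complement of $\Lambda$, to a closed positive current with zero $d\alpha$-mass. Such a current is tangent to $\partial_s\wedge\partial_z$, so it is invariant under $\partial_s$ and $\partial_z$. Its support projects to a bounded set, so it lies over the chords. By monotonicity, the buildings eventually lie over any given neighborhood of $\Lambda$ and its chords.

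With the handles attached, this neighborhood retracts onto a graph with one edge for each chord. A building is a homotopy between the reduced loops $u$ and $u'$, so $u=u'$. Lift it to the cover associated with $u$, which contains the necklace.

The algebraic number of times that a slice $\{s=s_0\}$ crosses a given edge is the same for all slices, in all levels of the building. It is $1$ for the edges of the necklace and $0$ for all others. This number is also the multiplicity of the limit current. So monotonicity keeps the lift inside the necklace, which proves (1).

Suppose that $w$ has no short letters. Conservation of crossing numbers then forces each component in a symplectization level to have the same positive and negative ends. Such a component is trivial, so no breaking occurs.

These arguments apply equally to curves in a fixed compact part of an abstract necklace, and they are uniform over compact families. Hence $\kappa$ is a Fredholm degree, and it is invariant under deformations of the necklace and of the auxiliary data.

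It remains to classify necklaces up to deformation. The chord lengths, the endpoints and the auxiliary data vary in connected spaces. Each plumbing germ varies in a space homotopy equivalent to $O(n)$, whose two components are distinguished by the intersection sign. Reflecting a sphere changes the two adjacent signs. So only the product of the signs matters, and it is determined by $k$ and the parity of $|w|$.
\end{proof}

\begin{lemma}\label{lem:kappa}
For every necklace, $\kappa\ne0$. In particular the virtual dimension is zero.
\end{lemma}

\begin{proof}
It suffices to give one example for each length and parity. In each example the Lagrangian disks are the cocores, and we deduce $\kappa\neq0$ from the identity $\partial\Phi=\Phi\partial$.

\emph{Length one, odd.} Take the standard front of the unknot, whose two sheets differ by a function $h$ on a disk. Near the cusp edge, modify $h$ so that it has a negative minimum, separated from the edge by a critical point of index one with a very small positive value. This critical point is the shortest chord $c$, and $|c|=1$. Exactly one flow line joins it to the cusp edge, so $\partial c=\pm1$ by \cite{Ek}. For action reasons, $\Phi(c)$ equals $\pm\kappa q_c$ plus a constant. Since $\partial\Phi(c)=\pm1$, we get $\kappa\ne0$.

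For the other cases, consider a family of links in which a bigon or triangle of area $\eta$ shrinks to a point and contributes $\pm w'$ to $\partial w$. Arrange that at $\eta=0$ the vanishing of this area is the only rational relation among the chord lengths. For $\tau\ll\eta\ll1$, the only orbits with level in $[\ell(w'),\ell(w)]$ are $\gamma_w$ and $\gamma_{w'}$. Comparing the coefficients of $q_{w'}$ in $\partial\Phi(w)=\Phi(\partial w)$ gives
\[
\kappa(w)\,\langle\partial q_w,q_{w'}\rangle=\pm\kappa(w').
\]
So $\kappa(w')\ne0$ implies $\kappa(w)\ne0$.

\emph{Length one, even.} Create a cancelling pair of chords $c,c'$ between two sheets of a front. Choose the Maslov potentials of the sheets so that $|c|=|c'|+1$ is even. The small bigon has count $\pm1$, so we may take $w=(c)$ and $w'=(c')$.

\emph{Length $k\ge2$.} Start with an example $w'$ of length $k-1$ and of the opposite parity, and let $c'$ be one of its letters. Add an unknot that passes close to the midpoint of $c'$. Model the three projected sheets on products of three lines in $\C$. Order the lines so that the resulting small triangle has $c'$ as its negative corner and has two positive corners $c_1,c_2$. Let $w$ be the word obtained from $w'$ by replacing $c'$ with $c_1c_2$.
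\end{proof}

\subsection{The isomorphism}

\begin{theorem}\label{thm:formula}
$\CH(Y^\circ)\cong H(\cB)$ as graded algebras.
\end{theorem}

\begin{proof}
Fix $A$. Take $\tau$ small and then $j$ large. Below level $A$, neither $\Phi:\cB^{\ge j}\to\CC(Y^\circ,\alpha_\tau)$ nor the two differentials increase level. At constant level they do not decrease the number of factors. To show that $\Phi$ is a quasi-isomorphism below $A$, it therefore suffices to treat the linear, level-preserving parts on generators. On the source, this part of the differential is $d_0$.

Counting disks in the necklace of $u$ gives a map from $K_u$ to the orientation line of $\gamma_u$. It is equivariant under the symmetries of $u$. It is a chain map, because for a word with one short letter the ends of the one-dimensional moduli space in the necklace are the terms of $d_0$. By Lemmas \ref{lem:K} and \ref{lem:kappa}, it is a quasi-isomorphism.

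The coinvariants of the orientation line are $\C q_u$ if $\gamma_u$ is good, and zero otherwise. By Lemma \ref{lem:local}(1), the map on coinvariants is the linear, level-preserving part of $\Phi$, up to a non-zero multiplicity factor. Each $q_u$ is the image of a cycle, so the corresponding part of the differential on the target vanishes. Thus $\Phi$ is a quasi-isomorphism below $A$, and also below every smaller threshold.

We now pass to the limit. Let $\tau'<\tau$. The nested handles give a cobordism from $\alpha_\tau$ up to $\alpha_{\tau'}$. Lemma \ref{lem:shrink}, with $\rho=O(\tau)$, gives one from $\alpha_{\tau'}$ up to $e^{O(\tau)}\alpha_\tau$. Moving $\tau$ and $\tau'$ together deforms both composites to trivial cobordisms.

For small $\tau$ no monomial has action near $A$. Hence $P^A=\CH^{<A}(\alpha_\tau)$ is independent of small $\tau$. Since the comparison constants are uniform in $\tau'$, we have $\varinjlim P^A=\CH(Y^\circ)$.

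Similarly, let $Q^A$ be the homology of $\cB^{\ge j}$ below level $A$. By Lemma \ref{lem:K} it is independent of large $j$. Since $\ell\le\varphi\le C\ell$ for a constant $C$, the same lemma gives $\varinjlim Q^A=H(\cB)$.

We have shown that the two direct systems of finite-dimensional graded spaces, with their products, are isomorphic up to any threshold. An isomorphism of the whole systems is a solution of countably many polynomial equations in countably many unknowns. Every finite subsystem is solvable, so the whole system is solvable over $\C$, as in the proof of Lemma \ref{lem:null}.
\end{proof}

We record one consequence of the proof. Put $\|u\|=\sum_{c\in u}(|c|+2-n)$, so that $|q_u|=\|u\|+n-2$. If $u=v^m$ with $v$ primitive, then $\gamma_u$ is bad exactly when $(m-1)\|v\|$ is odd. Hence
\begin{equation}\label{eq:good}
\text{the $d_0$-homology of the words over $v^m$ is }
\begin{cases}\C&\text{if $(m-1)\|v\|$ is even,}\\0&\text{otherwise.}\end{cases}
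\end{equation}

\section{Proof of the main results}\label{s5}

\subsection{Linearizing the reduced algebra}

An augmentation $e$ of $\cB_1$ restricts to an augmentation $\epsilon_i$ of each copy of $E$. It thereby defines the complexes $C_{ij}$ and $V_{ij}$.

\begin{lemma}\label{lem:two}
All the complexes $V_{ij}$ are isomorphic. If $e$ extends to $\cB$, then every $C_{ij}$ is acyclic and $\epsilon_1$ is disk-like.
\end{lemma}

\begin{proof}
In the linearization of $\cB_1$ at $e$, the words $(c_{ij}m_{ji})$, $(c_{ii})$ and $(c_{jj})$ span the cone of a chain map $V_{ij}\to V_{ii}\oplus V_{jj}$. By (P2), both components of this map are triangular with diagonal entries $\pm1$. So both are isomorphisms.

Suppose that $e$ extends. For $a\in C_{ij}$ and $a'\in C_{ji}$, let $\beta(a,a')$ be the value of $e$ on the word $(aa')$. The equation $e\partial(aa')=0$ reads
\[
\beta(\partial a,a')\pm\beta(a,\partial a')\pm\langle b(a),a'\rangle=0 .
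\]
So the quasi-isomorphism $b$ of (P3) is null-homotopic, and $C_{ij}$ is acyclic. Hence $V_{ij}=C_{ij}/\C m_{ij}$ has one-dimensional homology.
\end{proof}

Let $G_k$ be the span of the words with exactly $k$ long letters. For $k\ge2$, \eqref{eq:weight} gives
\begin{equation}\label{eq:linear}
\partial G_k\subset(\cB_1\otimes G_k)\oplus\cB_{k-1}.
\end{equation}
Applying $e$ to the coefficients in the first summand makes $G_k$ a complex.

\begin{lemma}\label{lem:G}
If $e$ is graded and $\epsilon_1$ is disk-like, then $H(G_k)$ is one-dimensional and lies in degree $n+2k-2$.
\end{lemma}

\begin{proof}
A term of the differential replaces a block of consecutive letters, at most one of which is long, by a single letter. So $G_k$ is the space of $\Z/k$-coinvariants of a complex $\widetilde G_k$, whose words have one distinguished long letter.

Filter $\widetilde G_k$ by the number of labels. The graded pieces are sums of tensor products of $k$ complexes $V_{ij}$. By Lemma \ref{lem:two}, each $V_{ij}$ has one-dimensional homology, in degree $n$. So the first page has one generator for each tuple in the proof of Lemma \ref{lem:K}.

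The next differential deletes one label. If this label lies between two short letters, the coefficient is $\pm1$. If it lies next to a long letter, the coefficient is induced by a chain map between two of the $V_{ij}$. By (P2) this map is triangular with diagonal entries $\pm1$, so the coefficient is non-zero.

The proof of Lemma \ref{lem:K} used only that the coefficients are non-zero. Hence $H(\widetilde G_k)=\C$, in degree $n-2+2k$.

It remains to see that this class survives in the coinvariants. Filter $G_k$ by level. By \eqref{eq:good}, its Euler characteristic is, up to sign, that of $(V^{\otimes k})_{\Z/k}$. Here $V$ is $V_{11}$ with degrees raised by $2-n$, and $\Z/k$ acts with Koszul signs. Since $H(V)$ is one-dimensional and even, this Euler characteristic is non-zero.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Suppose first that $n=1$ and that the rotation number is non-zero. Then $E$ has no augmentation \cite{Le,Sa}, so it is acyclic by Lemma \ref{lem:null}. The unital map $\Phi$ on one-letter words gives $\CH(Y^\circ)=0$, and hence $\CH(Y)=0$.

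In all other cases, by Proposition \ref{prop:kunneth} and Theorem \ref{thm:formula}, we must show that $H(\cB)$ is a product of $d$ copies of $\C[x_1,x_2,\dots]$.

\smallskip
\emph{Step 1: splitting.} Since $\sum f_i=1$, the augmented \v Cech complex of the localizations of $\cB$ at the $f_i$ is exact. A localization at two different $f_i$ has no augmentation. By Lemma \ref{lem:two}, neither does $\cB[f_0^{-1}]$. All these algebras are acyclic by Lemma \ref{lem:null}, so
\[
H(\cB)\cong\prod_{i=1}^dH\bigl(\cB[f_i^{-1}]\bigr).
\]
Fix $i\ge1$, and write $f=f_i$ and $S=\C[x_1]$.

\smallskip
\emph{Step 2: a model for one factor.} By Lemma \ref{lem:K} there is a retraction $\cB_1\to E$. Composing it with the map of Proposition \ref{prop:E} gives a quasi-isomorphism $\cB_1[f^{-1}]\to S$. Put
\[
\cR=\cB\otimes_{\cB_1}S,\qquad\cR_k=\cB_k\otimes_{\cB_1}S .
\]
Then $\cB[f^{-1}]\to\cR$ is a quasi-isomorphism.

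By \eqref{eq:linear}, $S\otimes G_k$ is a semi-free differential $S$-module, and its degrees are bounded below. Filter it by powers of $x_1$ and apply Lemma \ref{lem:G}. This gives a cycle $g_k$ of degree $n+2k-2$ such that $Sg_k\to S\otimes G_k$ is a quasi-isomorphism.

In $\cR$ we have $\partial g_k\in\cR_{k-1}$. Filtering by polynomial degree in $G_k$ shows that $\cR_{k-1}[g_k]\to\cR_k$ is a quasi-isomorphism. By induction on $k$ we obtain a quasi-isomorphism
\[
\bigl(\C[x_1,x_2,\dots],\partial\bigr)\to\cR,\qquad|x_k|=n+2k-2,\quad\partial x_k\in\C[x_1,\dots,x_{k-1}].
\]
If $n$ is even, all the generators are even. Then $\partial=0$, and the proof is complete.

\smallskip
\emph{Step 3: derivations, for $n$ odd.} A homotopy inverse gives a graded augmentation $e$ of $\cR$, and hence of $\cB$ and $\cP$. The linear part of $\partial x_k$ vanishes by parity. The map $\cB\to\cR$ is an isomorphism on linearized homology, because $\cB_1\to S$ is. So the $x_k$ give a basis of the linearized homology of $\cB$ at $e$.

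Filter the linearization of $\cP$ at $e$ by the number of letters. One-letter words contribute the complexes $V_{jj}$. Longer words contribute tensor products of the $C_{jl}$, which are acyclic by Lemma \ref{lem:two}. So the linearized homology of $\cP$ lies in degree $n$.

The short words span a subcomplex $G_0$ of this linearization, and the quotient is the linearization of $\cB$. Hence the connecting homomorphism to $H(G_0)$ is non-zero on $x_j$ for every $j\ge2$.

The terms of the differential of $\cP$ with exactly one short factor form a derivation
\[
\cB\to I/I^2=\cB\otimes G_0 .
\]
It is a chain map because $\partial^2=0$, and its linearization at $e$ is the connecting homomorphism. Compose it with a suitable cocycle $G_0\to\C$. For each $j\ge2$ this gives a derivation $X_j$ of $\cB$, of degree $-|x_j|$, which graded-commutes with $\partial$ and whose linearization takes the value $1$ on $x_j$. It acts on
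\[
H\bigl(\cB[f^{-1}]\bigr)\cong H\bigl(\C[x_1,x_2,\dots],\partial\bigr).
\]

\smallskip
\emph{Step 4: the differential vanishes.} Suppose not, and let $k$ be least with $o=\partial x_k\ne0$. Let $x_j$ be the last variable occurring in $o$. Since $o$ has positive even degree and $x_1^2=0$, we have $j\ge2$.

The homology is $\C$ in degree zero and vanishes in negative degrees. So $X_j[x_j]=1$, and $X_j[x_l]=0$ for $l<j$. Applying $X_j$ to the relation $[o]=0$ shows that the partial derivative of $o$ with respect to $x_j$ is a boundary. This derivative is non-zero and has degree less than $|o|$. By the choice of $k$, there are no non-zero boundaries in such degrees. This contradiction shows that $\partial=0$. \qed

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary \ref{cor:iff}]
The first claim is immediate from Theorem \ref{thm:main}. For the second, note that $M_{+1}(\Lambda)=M\#Y$.

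The surgery cobordism gives a unital map $\CH(M)\to\CH(M\#Y)$. A neighborhood of a transverse knot in $M$ provides a solid torus $\cT$, so Lemma \ref{lem:confine} gives a unital map $\CH(Y^\circ)\to\CH(M\#Y)$. These two maps give the vanishing statement. The unital map $\CH(M\#Y)\to\CH(M)\otimes\CH(Y)$ induced by a $1$-handle gives the converse.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:fill}]
The filling induces a graded augmentation of $E$. By Seidel's isomorphism \cite{DR,Ka}, its linearized homology is $H^{n-*}(L;\C)$. So if $H^*(L;\C)=\C$, then $d(\Lambda)\ge1$ and $\CH(Y)\ne0$.

For examples, let $N$ be a punctured $3$-dimensional lens space with non-trivial fundamental group. Let $L$ be the complement of a ball in $\partial(N\times\mathbb D^{n-1})$. Then $L$ is a parallelizable rational homology ball with non-trivial fundamental group and boundary $\bbS^n$. By \cite[Corollary 4.5]{EGL}, it embeds in the standard ball as an exact Lagrangian with Legendrian boundary. Its Maslov class vanishes because $H^1(L;\Z)=0$. This proves (1).

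For (2), suppose that $\CH(Y)\ne0$. By Theorem \ref{thm:main}, $\CH(Y)$ vanishes in negative degrees. So $\CC(Y)$ is quasi-isomorphic to its truncation to non-negative degrees, which maps to $\CH_0(Y)=\C^d$ and hence to $\C$. As $\CC(Y)$ is semi-free, it has a graded augmentation. Under the hypotheses of (2), \cite[Proposition 1.5]{ALZ} says that it has none.
\end{proof}

\end{document}
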